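# Replica Cluster Variational Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We turn the replica Cluster Variational Method (CVM) into a method of rigorous bounds for Ising spin glasses with symmetric couplings. The lattice is cut into regions, random messages are attached to their boundaries, and the partition functions before and after the cut are compared in convex order. This gives a lower bound on the quenched free energy for every population of messages, at every temperature and in every dimension. The bounds converge to the true free energy as the regions grow. They differ from the replica CVM functional only in the term of the intersections, and the difference vanishes at zero temperature for two-valued messages. No message-passing equation has to be solved.

We apply the method to the two-dimensional $\pm J$ Edwards-Anderson model, using regions that can be solved exactly. We prove that the ground-state energy per spin is at least $-476/335$ on the square lattice, $-1615/929$ on the triangular lattice and $-303/244$ on the hexagonal lattice. All three bounds are closer to the numerical values than the estimates of the plaquette approximation. We also obtain a closed-form bound valid for planar graphs of arbitrary shape.

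## I. Introduction

Rizzo, Lage-Castellanos, Mulet and Ricci-Tersenghi [1] combined Kikuchi's Cluster Variational Method [2] with replicas, extending the Bethe-lattice theory of spin glasses [3] to regions that contain loops. Their plaquette approximation improves considerably on the Bethe estimates in two dimensions, and it was developed further in [4]. Its error, however, is uncontrolled. Moreover its messages must in general be obtained by deconvolution and need not be positive. The estimates of [1] lie below the numerical free energies, and the authors suggested that a good sequence of approximations should converge from below.

For mean-field models the replica functionals are lower bounds by the interpolation arguments of Guerra [5] and of Franz and Leone [6]. These use a positivity that a fixed lattice does not provide. Marinari, Mourrat and Parisi [7] control the difference between the lattice and the mean-field free energy, with an error that is small only in large dimension. The closest proposal to ours is that of Baviera, Pasquini and Serva [8], who surround a cluster with Gaussian fields. Their inequality is derived for integer $n$ and assumed to reverse for $n<1$, a step that is not proved.

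Proved lower bounds in finite dimension come from independent clusters [9,10] or from constrained annealing [11]. For the $\pm J$ square lattice Wreszinski [10] proves $e_0\ge-3/2$. He also discusses a bound $-1.4219$ of Hoever and Zittartz, and argues that it is not rigorous because it needs control of an expansion down to zero temperature.

The main idea of this paper is to compare a region glued to its neighbour with the same region receiving a message, in the worst possible environment. For one binary variable the worst environment can be found exactly. The argument is a discrete counterpart of Guerra's bound at maximal trial overlap, and it uses no continuation in the number of replicas.

In section III we derive the resulting inequality and a sequence of approximations that converges from below. In section IV we show that the zero-temperature plaquette functional, evaluated at half-integer messages, is a bound on planar graphs. In section V we treat larger regions and obtain the following results for $J=\pm1$. The other columns are quoted from [1].

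| Lattice | Bethe | Plaquette CVM | Proved lower bound on $e_0$ | Numerical |
|---|---|---|---|---|
| square | $-1.472$ | $-1.43404$ | $-476/335>-1.42090$ | $-1.401938(2)$ |
| triangular | $-1.826$ | $-1.74227$ | $-1615/929>-1.73843$ | $-1.7085(1)$ |
| hexagonal | $-1.2716$ | $-1.242187$ | $-303/244>-1.24181$ | $-1.2403(2)$ |

Thus the three plaquette estimates are indeed below the true energies, and the new bounds remove about 41%, 11% and 20% of their errors. The square-lattice bound also exceeds the value of Hoever and Zittartz. To our knowledge these are the best proved lower bounds on the three lattices. The finite tables needed to check them are in the appendices.

## II. The Quenched Free Energy

By a *system* we mean $N$ Ising spins with Hamiltonian $-\sum_A K_A\sigma_A$, where $\sigma_A=\prod_{i\in A}\sigma_i$. The sets $A$ are nonempty and may be repeated. The couplings are independent and symmetric, with $\mathbb E|K_A|<\infty$. Writing $\langle\cdot\rangle_0$ for the uniform average over the spins, we define

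$$
F(\sigma)=\prod_A(1+\sigma_A\tanh\beta K_A),\qquad
W=\langle F\rangle_0=\frac{Z}{2^N\prod_A\cosh\beta K_A},\qquad
\omega=\mathbb E\ln W .
\tag{1}
$$

For the Edwards-Anderson model on $\mathbb Z^d$ with identically distributed couplings $J$, the free energy per spin is given by

$$
-\beta f=\ln2+d\,\mathbb E\ln\cosh\beta J+\lim_{N\to\infty}\omega/N .
\tag{2}
$$

The limit exists and is the same for free and periodic boundary conditions [12].

Adding a term $K\sigma_A$ multiplies $W$ by $1+\langle\sigma_A\rangle\tanh\beta K$, where $\langle\cdot\rangle$ is the Gibbs average before the addition. Averaging over the sign of $K$, we see that the change of $\omega$ obeys

$$
-\mathbb E\ln\cosh\beta K\le\Delta\omega\le0 .
\tag{3}
$$

At zero temperature we use the *cost*

$$
C=\min_\sigma\sum_A|K_A|\,\mathbf 1\{K_A\sigma_A<0\}.
$$

The ground-state energy is $-\sum_A|K_A|+2C$. For a finite system $\ln W+2\beta C$ is bounded uniformly in $\beta$ and in the couplings, so $-\omega/(2\beta)\to\mathbb EC$ as $\beta\to\infty$.

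## III. Cluster Variational Method and Lower Bounds

### A. The cutting inequality

Take a system and $k$ pairs of spin products $s_j=\sigma_{B_j}$, $s'_j=\sigma_{B'_j}$. We assume that the $k$ variables $s_js'_j$ are independent fair signs under $\langle\cdot\rangle_0$.

The *glued* system imposes the constraints $s_j=s_j'$. The *cut* system imposes no constraint, but $s_j$ and $s'_j$ each receive a message, that is a coupling of magnitude $u_j$ and random sign. With $\theta_j=\tanh\beta u_j$ we have

$$
W_{\rm g}=\Big\langle F\prod_j(1+s_js_j')\Big\rangle_0,\qquad
W_{\rm c}=\Big\langle F\prod_j(1+\theta_j\epsilon_js_j)(1+\theta_j\epsilon'_js'_j)\Big\rangle_0 .
$$

Here $\epsilon_j$, $\epsilon_j'$ and the $\eta_j$ below are independent fair signs. Our basic result is that, *for every concave function $\phi$ on $(0,\infty)$ and all finite $u_j\ge0$,*

$$
\mathbb E\,\phi\Big(W_{\rm g}\prod_j(1+\theta_j\eta_j)\Big)\le\mathbb E\,\phi(W_{\rm c}).
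\tag{4}
$$

The averages in (4) are over all signs, at fixed magnitudes $|K_A|$.

To prove it, draw a uniformly random configuration $\gamma$ and replace $K_A$ by $K_A\gamma_A$. This preserves the law of the couplings. After the change of variables $\sigma\to\sigma\gamma$ we see that $W_{\rm g}$ has the same law as

$$
\Big\langle F\prod_j(1+\epsilon_js_js'_j)\Big\rangle_0,\qquad \epsilon_j=\gamma_{B_j}\gamma_{B_j'} .
$$

By assumption these $\epsilon_j$ are independent fair signs, and they are independent of $F$.

We now replace the constraints by messages one at a time. At step $j$ we condition on everything except the signs with index $j$, and drop that index. All the other factors define a total weight $M>0$ and a probability measure on the spins. Let $m$, $m'$ and $c$ be the means of $s$, $s'$ and $ss'$ in this measure. We have to show that

$$
\mathbb E\,\phi\big(M(1+\theta\eta)(1+\epsilon c)\big)\le
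\mathbb E\,\phi\big(M(1+\theta\epsilon m+\theta\epsilon'm'+\theta^2\epsilon\epsilon'c)\big).
\tag{5}
$$

The four probabilities of $(s,s')$ are nonnegative, and therefore

$$
|m+m'|\le1+c,\qquad |m-m'|\le1-c .
$$

At fixed $c$ this is a rectangle with corners $\pm(1,c)$ and $\pm(c,1)$. The right side of (5) is concave in $(m,m')$, so its minimum is attained at a corner. At the corner $(1,c)$ the argument of $\phi$ factorizes as $M(1+\theta\epsilon)(1+\theta\epsilon'c)$, and the other three corners give the same law. Hence the right side of (5) is at least

$$
\mathbb E\,\phi\big(M(1+\theta\eta)(1+\epsilon\theta c)\big).
$$

Finally, $x\mapsto\mathbb E\,\phi(M(1+\theta\eta)(1+\epsilon x))$ is even and concave. Its value at $\theta c$ is therefore at least its value at $c$. This proves (5), and hence (4).

We can now draw the magnitudes independently from any population. Let $U$ have a symmetric law $Q$ with $\mathbb E|U|<\infty$, and let each $u_j$ be distributed as $|U|$. Taking $\phi=\ln$ and using $\mathbb E\ln(1+\tanh\beta U)=-\mathbb E\ln\cosh\beta U$, we obtain

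$$
\omega_{\rm g}\le\omega_{\rm c}+k\,\mathbb E\ln\cosh\beta U .
\tag{6}
$$

At zero temperature this becomes

$$
\mathbb EC_{\rm g}\ge\mathbb EC_{\rm c}-\tfrac k2\,\mathbb E|U| .
\tag{7}
$$

The two messages of a pair have the same magnitude. In our applications they belong to different regions, so that $\omega_{\rm c}$ is a sum over regions, each receiving independent messages of law $Q$.

For fixed $u_j$ and $0<n<1$, the choice $\phi(x)=x^n$ gives

$$
\mathbb EW_{\rm g}^n\le\mathbb EW_{\rm c}^n\prod_j\frac{\cosh^n\beta u_j}{\cosh n\beta u_j}.
\tag{8}
$$

Since $\omega\le n^{-1}\ln\mathbb EW^n$, each $n$ gives a further bound on $f$. These bounds correspond to the factorized one-step solution mentioned in [1].

### B. General dimension

Consider the region formed by the bonds $(x,x+e_i)$ with $x\in\{0,\dots,L-1\}^d$ and $1\le i\le d$. It is a cube with $dL^{d-1}$ pendant sites. To each pendant site $y$, which has $y_i=L$ for one $i$, we attach a message acting as a field. We attach another one to the opposite site $y-Le_i$.

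Let $\omega_L(Q)$ be the value of $\omega$ for this region, with independent messages of law $Q$. We define

$$
-\beta f_L(Q)=\ln2+d\,\mathbb E\ln\cosh\beta J+\frac{\omega_L(Q)}{L^d}+\frac dL\,\mathbb E\ln\cosh\beta U .
\tag{9}
$$

Then, *for all $d$, $\beta$, $L$ and $Q$, and every integer $r\ge1$,*

$$
f_L(Q)\le f_{rL}(Q)\le f\le f_L(Q)+\frac dL\big(\mathbb E|J|+\mathbb E|U|\big).
\tag{10}
$$

Indeed, a large torus is obtained from copies of the region by gluing each pendant spin to a spin of a neighbouring copy. The constraints are independent, because each pendant spin appears in only one of them. Equation (6) then gives $f_L(Q)\le f$ for every $L$. Applying (6) to the region of side $rL$, with its outer messages included in $F$, gives the first inequality.

For the last one, let $\omega_L^0$ refer to the bare cube. By (3) we have $\omega_L(Q)\le\omega_L^0$. Adding the bonds between bare cubes, and using (3) again, gives

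$$
\lim\omega/N\ge L^{-d}\omega^0_L-\frac dL\,\mathbb E\ln\cosh\beta J .
$$

It remains to use $\ln\cosh x\le|x|$.

### C. Link messages and the replica CVM

In two dimensions there is a better choice of messages. Cut a planar lattice into strips along parallel lines of sites. The sites of each line are duplicated, and any bonds along the line are left to one side. For consecutive sites $x,y$ of a line we take $s=\sigma_x\sigma_y$ in one strip and $s'=\sigma_{x'}\sigma_{y'}$ in the other.

The constraints $s=s'$ are independent, and they identify the two copies of the line up to a global sign. This sign can be removed by flipping all the spins on one side, so $W_{\rm g}$ equals the original $W$. Thus (6) and (7) apply, with the messages acting as additional bonds along the edges of the strips. By (3) the error per site is at most of the order of the inverse width.

To compare with [1], consider the square lattice cut along diagonals, which carry no bonds. Give counting number $1$ to the strips and $-1$ to the lines, and evaluate the replica-symmetric variational free energy of [1] on these link messages. Its value for $\omega$ is

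$$
\omega_{\rm c}-k\,\mathbb E\ln(1+\tanh\beta U\tanh\beta U'),
\tag{11}
$$

with $U$ and $U'$ independent. The bound (6) is the same expression with $\tanh\beta U'$ replaced by $1$.

At zero temperature (11) subtracts $\frac12\mathbb E\min(|U|,|U'|)$ from the cost for each link, whereas (7) subtracts $\frac12\mathbb E|U|$. The two agree when $U=\pm u$. For such messages the replica CVM functional is itself a bound.

## IV. The Plaquette Approximation at Zero Temperature

### A. A bound for planar graphs

We recall the formulation in terms of frustration [13]. Consider a finite 2-connected plane graph. Each bounded face $\Pi$ has a frustration $\tau_\Pi\in\{0,1\}$, and these are independent fair bits, independent of the weights $|J_e|$. The cost $C$ is the least weight of a set of bonds in which the number of sides of each $\Pi$ is congruent to $\tau_\Pi$ modulo 2.

This problem makes sense for any collection of faces and weighted bonds in which each bond is a side of one or two faces. We call a bond of the first kind an *exit*. To keep all costs finite we may give each face an exit of very large weight.

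We will use the following rule. *The mean cost does not increase if a bond of weight $w$ between two faces is replaced by one exit for each of them, with weights $(w/2,3w/2)$ or $(3w/2,w/2)$ chosen with equal probability.*

To see this, fix all the other weights and frustrations. For $y\in\{0,1\}^2$ let $\psi(y)$ be the least cost of the other bonds when they give parities $y$ to the two faces and satisfy all the other faces. Let $\bar y$ denote the complement of $y$.

Let $\xi$ minimize $\psi$ on $\{00,11\}$ and let $\zeta$ minimize it on $\{01,10\}$. Put

$$
\delta=\psi(\bar\xi)-\psi(\xi),\qquad \delta'=\psi(\bar\zeta)-\psi(\zeta),\qquad \Sigma=2\psi(\xi)+2\psi(\zeta).
$$

If the two frustrations are $y$, the cost before the replacement is $\min\{\psi(y),\psi(\bar y)+w\}$. Its sum over the four values of $y$ is

$$
\Sigma+\min(\delta,w)+\min(\delta',w).
\tag{12}
$$

After the replacement we may change either coordinate of $y$ by paying the corresponding exit. Consider four strategies, and for each of them the sum over $y$ of the mean cost.

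- Use no exit. The sum is $\Sigma+\delta+\delta'$.
- Move $\bar\xi\to\zeta$ and $\bar\zeta\to\xi$. Each move uses an exit of mean weight $w$, so the sum is $\Sigma+2w$.
- Use only the lighter exit. It moves $\bar\xi$ to some $\chi\in\{\zeta,\bar\zeta\}$ and moves $\bar\chi$ to $\xi$, at total cost $w$. The two values of $\chi$ are equally likely, so the sum is $\Sigma+w+\delta'$.
- Do the same with $\xi$ and $\zeta$ exchanged. The sum is $\Sigma+\delta+w$.

The smallest of these four sums is (12), which proves the rule.

Now apply the rule to every interior bond. The weight $w$ of a boundary bond may also be replaced by $w/2$ or $3w/2$ at random, because $C$ is concave in the weights. All faces are then decoupled, and we get

$$
\mathbb EC\ge\frac12\sum_\Pi\mathbb E\min_{e\in\Pi}\lambda_e|J_e| ,
\tag{13}
$$

where the $\lambda_e$ are independent and uniform on $\{\frac12,\frac32\}$. For $J=\pm1$, and faces with $z_\Pi$ sides, this reads

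$$
\mathbb EC\ge\sum_\Pi\Big(\frac14+2^{-z_\Pi-1}\Big).
\tag{14}
$$

It gives $e_0\ge-1.4375$, $-1.75$ and $-1.2421875$ on the square, triangular and hexagonal lattices.

### B. Discussion

For $J=\pm1$ the paramagnetic plaquette functional of [1], which is a Bethe approximation on the dual lattice (compare [14]), has the zero-temperature form

$$
C_{\rm plaq}=\sum_\Pi\mathbb E\Big[\frac12\min_{e\in\Pi}|1+U_e|+\sum_{e\in\Pi}\min(0,1+U_e)\Big]-\sum_{e\ \rm interior}\mathbb E\min(0,1+U_e+U'_e).
\tag{15}
$$

For $U=\pm\frac12$ only the first term survives. Thus (14) is, up to boundary terms, the plaquette functional at half-integer messages. On the hexagonal lattice it reproduces the estimate of [1] to the quoted digits.

One might hope that (15) at a stationary point is a bound on every planar graph. This is false. Take a wheel with five spokes, so that only the spokes carry messages. The message equation is $|U|\stackrel{\rm d}{=}\min(1,|1+U'|)$, and it is solved by the uniform law on $\{-1,0,1\}$. This gives $C_{\rm plaq}=5(\frac29+\frac19)=\frac53$.

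The true cost is the number of frustrated triangles minus the largest number of disjoint adjacent pairs among them. Summed over the 32 configurations these numbers are 80 and 27. Hence $\mathbb EC=\frac{53}{32}<\frac53$. A general bound must therefore restrict the messages or modify the functional, as we have done.

## V. The Ground-State Energy

We now take $J=\pm1$ and use regions that retain loops of faces. As in the ladders studied in [15], their zero-temperature transfer matrices reduce to finite Markov chains. The ends of the strips and the outer boundary of the lattice contribute only surface terms, which we omit.

### A. The square lattice

We cut along the diagonals $i+j\in4\mathbb Z$ and use link messages $U=\pm1$. Each message bond is a diagonal of a plaquette. A strip then has five rows of faces: three rows of squares, bordered by a row of triangles on each side.

We call the first and third rows of squares *passive*, and the other faces *active*. Every bond, including the messages, is a side of exactly one active face. An active face with $v$ violated sides costs $v=\tau+2\lfloor v/2\rfloor$, and we call $\lfloor v/2\rfloor$ its *excess*. Therefore

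$$
C=\sum_{\rm active}\tau+2X,
\tag{16}
$$

where $X$ is the least total excess compatible with the frustrations of the passive faces.

The passive faces form columns of two. Between successive columns $(a,b)$ and $(c,d)$ there is a *block* of three active faces:

- an upper triangle $p$, adjacent to $a$ and $c$;
- a lower triangle $q$, adjacent to $b$ and $d$;
- a middle square $m$, adjacent to all four.

In $p$ and $q$ the state of the message bond is fixed by parity. Their excess is zero if no side towards a passive face is violated, or if the face is frustrated and exactly one such side is violated. Otherwise it is one.

For $S\subset\{a,b\}$ and $R\subset\{c,d\}$, let $\kappa(S,R)$ be the least excess of a block that gives odd parity exactly to the faces in $S\cup R$. Let $g_i(R)$ be the least excess of the first $i$ blocks when the earlier columns are satisfied and the last column has received odd parity on $R$. If $\Gamma$ is the set of frustrated faces of that column, we have

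$$
g_{i+1}(R)=\min_S\big[g_i(S\triangle\Gamma)+\kappa(S,R)\big],
\tag{17}
$$

where the last column has been relabelled $(a,b)$.

The parity of $c$ can be changed through $p$, that of $d$ through $q$, and both together through $m$. Each of these changes adds at most one to the excess. Hence $g_i-\min g_i$ takes only the values 0 and 1, and it is determined by the set of minimizers.

Since $\Gamma$ is uniform, this set matters only up to a translation of $\{0,1\}^2$. There are five shapes: one point (1), two adjacent points (2), two opposite points ($\times$), three points (3) and all four (4). The two orientations of shape 2 are equivalent by the mirror symmetry of the strip.

Appendix A lists all the transitions. The following table gives their counts out of 32. Its last column counts the cases in which $\min g$ increases, always by one.

| from / to | 1 | 2 | × | 3 | 4 | increase |
|---|---|---|---|---|---|---|
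| 1 | 9 | 6 | 1 | 8 | 8 | 8 |
| 2 | 6 | 8 | 0 | 6 | 12 | 4 |
| × | 8 | 4 | 2 | 8 | 10 | 2 |
| 3 | 6 | 6 | 0 | 7 | 13 | 1 |
| 4 | 4 | 8 | 0 | 4 | 16 | 0 |

The chain is ergodic, with stationary law $(60,76,2,60,137)/335$. The mean excess per block is therefore

$$
\rho=\frac{8\cdot60+4\cdot76+2\cdot2+60}{32\cdot335}=\frac{53}{670}.
$$

To each block correspond four sites of the lattice, three active faces and one pair of messages. By (7) and (16) the cost per site is at least $(\frac32+2\rho-\frac12)/4$. Since there are two bonds per site,

$$
e_0\ge-\frac32+\rho=-\frac{476}{335}\qquad\text{(square lattice)}.
\tag{18}
$$

### B. Triangular and Hexagonal Lattices

We cut the triangular lattice along every second horizontal line, again with link messages $U=\pm1$. The bonds of the line are left to the strip below, where each of them forms a two-sided face with its message. In the strip above, the messages take the place of these bonds.

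The downward triangles are passive and the other faces are active, so (16) and (17) still hold. A block now consists of:

- a two-sided face $p$, adjacent to $c$;
- a boundary triangle $q$, adjacent to $b$ and $d$;
- an inner triangle $m$, adjacent to $a$, $c$ and $d$.

As before, $g_i-\min g_i\in\{0,1\}$. There is no mirror symmetry, so we distinguish the shapes $2_c$ and $2_d$ according to the coordinate in which the two points differ. Appendix A gives the following counts out of 32.

| from / to | 1 | $2_c$ | $2_d$ | × | 3 | 4 | increase |
|---|---|---|---|---|---|---|---|
| 1 | 5 | 5 | 3 | 2 | 3 | 14 | 14 |
| $2_c$ | 4 | 4 | 4 | 0 | 4 | 16 | 8 |
| $2_d$ | 4 | 4 | 4 | 2 | 2 | 16 | 8 |
| × | 6 | 6 | 2 | 2 | 4 | 12 | 4 |
| 3 | 5 | 5 | 3 | 1 | 4 | 14 | 2 |
| 4 | 4 | 4 | 4 | 0 | 4 | 16 | 0 |

The stationary law is $(498,498,431,76,422,1791)/3716$, and so

$$
\rho=\frac{15552}{32\cdot3716}=\frac{243}{1858}.
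$$

A block now corresponds to two sites, so the cost per site is at least $(1+2\rho)/2$. With three bonds per site we obtain

$$
e_0\ge-2+2\rho=-\frac{1615}{929}\qquad\text{(triangular lattice)}.
\tag{19}
$$

For the hexagonal lattice we use the rule of section IV A to separate the faces into strips of two rows. Numbering the faces of a strip in zigzag order, face $i$ is adjacent to faces $i\pm1$ and $i\pm2$. It also has two exits, of which only the lighter matters. Its weight is $\frac12$ with probability $\frac34$ and $\frac32$ with probability $\frac14$, independently along the strip.

In appendix B we show that the mean cost per face of this strip is $63/244$. There are $3/2$ bonds and $1/2$ face per site, hence

$$
e_0\ge-\frac32+\frac{63}{244}=-\frac{303}{244}\qquad\text{(hexagonal lattice)}.
\tag{20}
$$

## VI. Discussion

Inequality (4) gives the replica CVM a variational property similar to that of the mean-field theory: any trial population of messages yields a bound. Stationarity is not required, so the deconvolutions and the signed messages of [1] do not arise. Equation (10) provides a sequence of approximations that converges from below, as suggested in [1], for a functional with a modified intersection term.

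The results have definite limits.

- We have not proved that the unmodified plaquette free energy is a lower bound at every temperature. The example of section IV B shows that such a proof would have to use properties of the particular lattice.
- Our general error estimate is only of order $1/L$. At high temperature the plaquette approximation should be more accurate than our bounds with small regions.
- For Gaussian couplings we have the general bounds (10) and (13), but we have not improved the estimate of [1].
- We treat only the replica-symmetric and factorized forms, and the bounds do not locate phase transitions.

Wider strips can be treated by the same recursion (17), and by (7) their values converge to the ground-state energy. The strips used here were chosen so that every entry can be checked by hand.

## Appendix A: Transfer Tables for the Square and Triangular Lattices

The columns of all four tables are labelled by the set of frustrated faces of the block. The eight sets are equally likely. In the tables of $\kappa$, each entry lists $\kappa(S,R)$ for $R=\emptyset,c,d,cd$.

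Let $Y$ be the set of minimizers of $S\mapsto g_i(S\triangle\Gamma)$. It is a uniformly random translate of the current shape. Equation (17) becomes

$$
g_{i+1}(R)-\min g_i=\min\Big\{\min_{S\in Y}\kappa(S,R),\ 1+\min_S\kappa(S,R)\Big\}.
\tag{A1}
$$

The tables of outcomes give the shape of the new set of minimizers. A star means that the minimum has increased by one. Averaging their rows over the translates of each shape gives the counts of section V.

**Square lattice, values of $\kappa$.**

| $S$ | none | $p$ | $q$ | $pq$ | $m$ | $mp$ | $mq$ | $mpq$ |
|---|---|---|---|---|---|---|---|---|
| $\emptyset$ | 0111 | 0011 | 0101 | 0000 | 1001 | 0000 | 0000 | 0000 |
| $a$ | 1112 | 0111 | 1111 | 0101 | 0111 | 0001 | 0101 | 0000 |
| $b$ | 1112 | 1111 | 0111 | 0011 | 0111 | 0011 | 0001 | 0000 |
| $ab$ | 1222 | 1112 | 1112 | 0111 | 1112 | 0111 | 0111 | 0001 |

**Square lattice, outcomes.**

| $Y$ | none | $p$ | $q$ | $pq$ | $m$ | $mp$ | $mq$ | $mpq$ |
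|---|---|---|---|---|---|---|---|---|
| $\{\emptyset\}$, $\{\emptyset,ab\}$ | 1 | 2 | 2 | 4 | × | 4 | 4 | 4 |
| any other $Y\ni\emptyset$ | 1 | 2 | 2 | 4 | 3 | 4 | 4 | 4 |
| $\{a\}$, $\{a,ab\}$ | 3\* | 1 | 4\* | 2 | 1 | 3 | 2 | 4 |
| $\{b\}$, $\{b,ab\}$ | 3\* | 4\* | 1 | 2 | 1 | 2 | 3 | 4 |
| $\{ab\}$ | 1\* | 3\* | 3\* | 1 | 3\* | 1 | 1 | 3 |
| $\{a,b\}$, $\{a,b,ab\}$ | 3\* | 1 | 1 | 3 | 1 | 3 | 3 | 4 |

**Triangular lattice, values of $\kappa$.**

| $S$ | none | $p$ | $q$ | $pq$ | $m$ | $mp$ | $mq$ | $mpq$ |
|---|---|---|---|---|---|---|---|---|
| $\emptyset$ | 0111 | 0011 | 0101 | 0000 | 1001 | 0000 | 0000 | 0000 |
| $a$ | 2112 | 1111 | 1111 | 1111 | 0111 | 0011 | 0101 | 0000 |
| $b$ | 1212 | 1111 | 0111 | 0011 | 1111 | 1111 | 1001 | 0000 |
| $ab$ | 2222 | 2222 | 2112 | 1111 | 1212 | 1111 | 0111 | 0011 |

**Triangular lattice, outcomes.** The translates of $2_c$ are $\{\emptyset,a\}$ and $\{b,ab\}$. Those of $2_d$ are $\{\emptyset,b\}$ and $\{a,ab\}$.

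| $Y$ | none | $p$ | $q$ | $pq$ | $m$ | $mp$ | $mq$ | $mpq$ |
|---|---|---|---|---|---|---|---|---|
| $\emptyset\in Y$, $a\notin Y$ | 1 | $2_c$ | $2_d$ | 4 | × | 4 | 4 | 4 |
| $\emptyset\in Y$, $a\in Y$ | 1 | $2_c$ | $2_d$ | 4 | 3 | 4 | 4 | 4 |
| $\{a\}$, $\{a,ab\}$ | 3\* | 4\* | 4\* | 4\* | 1 | $2_c$ | $2_d$ | 4 |
| $\{b\}$ | $2_d^*$ | 4\* | 1 | $2_c$ | 4\* | 4\* | × | 4 |
| $\{ab\}$ | 1\* | $2_c^*$ | 3\* | 4\* | 3\* | 4\* | 1 | $2_c$ |
| $\{b,ab\}$ | $2_d^*$ | 4\* | 1 | $2_c$ | 4\* | 4\* | 3 | 4 |
| $\{a,b\}$, $\{a,b,ab\}$ | 3\* | 4\* | 1 | $2_c$ | 1 | $2_c$ | 3 | 4 |

## Appendix B: The Hexagonal Strip

We measure weights in units of $1/2$. A bond of the strip then has weight 2, and the exit has weight $w=1$ or $w=3$ with probabilities $\frac34$ and $\frac14$.

Let $g(x,y)$ be the least cost of the bonds and exits of the first $i$ faces, when faces $i-1$ and $i$ have parities $x$ and $y$ and the earlier faces are satisfied. Adding face $i+1$ and imposing the frustration $\tau$ of face $i-1$ gives

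$$
g'(y,z)=\min_{\alpha+\alpha'+\alpha''=z}\big[g(\tau+\alpha,\,y+\alpha')+2\alpha+2\alpha'+w\alpha''\big].
\tag{B1}
$$

Here $\alpha,\alpha',\alpha''\in\{0,1\}$, and sums of parities are taken modulo 2. Translations of $(x,y)$ are irrelevant, since each argument is later shifted by an independent fair bit.

We write a state as the list $g(0,0)\,g(1,0)\,g(0,1)\,g(1,1)$, up to translations and an additive constant. The following six states are closed under (B1). The added numbers are the increases of the minimum.

| state | $\tau=0,\ w=1$ | $\tau=0,\ w=3$ | $\tau=1,\ w=1$ | $\tau=1,\ w=3$ |
|---|---|---|---|---|
| $S_1=0110$ | $S_3$ | $S_4$ | $S_3$ | $S_4$ |
| $S_2=0130$ | $S_5$ | $S_6$ | $S_3$ | $S_4$ |
| $S_3=0112$ | $S_3$ | $S_4$ | $S_3+1$ | $S_3+1$ |
| $S_4=0132$ | $S_5$ | $S_6$ | $S_3+1$ | $S_3+1$ |
| $S_5=0312$ | $S_3$ | $S_4$ | $S_1+2$ | $S_1+2$ |
| $S_6=0332$ | $S_5$ | $S_6$ | $S_1+2$ | $S_2+2$ |

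The four columns have probabilities $\frac38,\frac18,\frac38,\frac18$. The choice of initial state changes the total cost by a bounded amount. The chain is ergodic, with stationary law $(15,1,385,55,24,8)/488$. The mean increase per step is

$$
\frac{\frac12(385+55)+(24+8)}{488}=\frac{63}{122}.
$$

In the original units this is $63/244$ per face.
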